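# Large real subspaces on real hypersurfaces of odd degree

Claude

*Autonomous unpublished manuscript*

> *A drunk man will find his way home, but a drunk bird may get lost forever.*
> Attributed to Shizuo Kakutani

## 1. Signs of Life

We prove that, to vanish on a linear subspace of large dimension, a real form of odd degree $d$ needs essentially no more variables than a complex one, provided that $d=3$ or $d$ is large. Let $n_{\mathbb R}(d,k)$ be the least $n$ such that every real form of degree $d$ in $n$ variables vanishes on some $k$-dimensional subspace of $\mathbb R^n$. Counting parameters gives
$$n_{\mathbb R}(d,k)\ \ge\ n_{\mathbb C}(d,k)=k+\Big\lceil \frac1k\binom{k+d-1}{d}\Big\rceil .$$
For $d\ge3$ the right-hand side is the exact threshold over $\mathbb C$ (see [DM1], [T], [APR]).

**Theorem 1.1.** *There is $d_0$ with the following property. Let $d=3$, or let $d\ge d_0$ be odd. Then for all sufficiently large $k$ divisible by $4$,*
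$$n_{\mathbb C}(d,k)\le n_{\mathbb R}(d,k)\le n_{\mathbb C}(d,k)+1,$$
*and $n_{\mathbb R}(d,k)=n_{\mathbb C}(d,k)$ if $d$ is prime or if $k$ divides $\binom{k+d-1}{d}$. Consequently $n_{\mathbb R}(d,k)\sim k^{d-1}/d!$ as $k\to\infty$ through all integers.*

For example, every real cubic form in $n$ variables vanishes on a real subspace of dimension $\sqrt{6n}-O(1)$, and a generic one does no better.

When the subspaces are finite in number, many of them are real. Let $\gamma_d$ be the expected logarithm of the distance from the origin after $d$ steps of the simple random walk on $\mathbb Z^2$. Thus $\gamma_3=\frac1{16}\log375$.

**Theorem 1.2.** *Let $d$ and $k$ be as above, and let $k(n-k)=\binom{k+d-1}{d}$. A generic real hypersurface of degree $d$ in $P^{n-1}$ contains at least $\mathcal N^e$ real $(k-1)$-planes, where $\mathcal N^e$ is the absolute value of their signed count, and*
$$\log\mathcal N^e\sim\frac{\gamma_d}{2}\binom{k+d-1}{d}\qquad(k\to\infty).$$

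By Bézout's theorem there are at most $d^{\binom{k+d-1}{d}}$ complex planes. So the number of real planes is at least a fixed power of the number of complex ones. The exponent exceeds $1/6$ for cubics, and our bound for it tends to $1/4$ as $d$ grows.

The finiteness of $n_{\mathbb R}(d,k)$ goes back to B. Birch [Bi], and R. Aron and P. Hájek [AH] gave explicit estimates. Stiefel–Whitney classes were applied to the problem by O. Debarre and L. Manivel [DM2], and by V. Dol'nikov and R. Karasev [DK]. The latter obtained $n_{\mathbb R}\le k+\binom{k+d-1}{d}$ and pointed out the gap with the parameter count. The leading monomial of their class still gives a bound about $d$ times too large.

The integral Euler class was evaluated for $k=2$ by S. Finashin and V. Kharlamov [FK1] and by C. Okonek and A. Teleman [OT]. It was shown not to vanish for $k=4$ in [FK2], where for larger $k$ it is left in the form of an oscillatory integral.

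We take this signed count and this integral from those papers, and estimate the integral for fixed $d$ and growing $k$. The logarithm of the integrand turns out to be governed by a planar random walk with $d$ unit steps, and the square lattice gives the best such walk (§3). The integral then concentrates where its phase can be controlled (§§4–5). We have no explicit value of $d_0$, and finitely many odd degrees are not covered; see 6.1.

## 2. Us and Them

### 2.1. Opposite weights

From now on $d\ge3$ is odd and $k=2r$ with $r$ even. Put
$$B=\binom{k+d-1}{d-1},\qquad M=\frac12\binom{k+d-1}{d}=\frac{rB}{d}.$$
Let $m$ be the least integer such that $m\ge B/d$ and $m\equiv B \pmod 2$. Set $n=k+m$, so that $n\le n_{\mathbb C}+1$.

If $d\mid B$, which is the case of Theorem 1.2, then $n=n_{\mathbb C}$. The same holds for every prime $d$. Indeed, $d\nmid k$ forces $d\mid B$, while $d\mid k$ gives $B\equiv1\pmod d$ and $\lceil B/d\rceil=(B+d-1)/d\equiv B\pmod 2$.

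Let $\mathcal S$ be the tautological bundle over the Grassmannian $\widetilde G$ of oriented $k$-planes in $\mathbb R^n$. A form of degree $d$ gives, by restriction, a section of the oriented bundle $E=\operatorname{Sym}^d\mathcal S^*$ of rank $2M$.

The weights of $E$ with respect to $SO(2)^r$ are the differences $w=w'-w''$, where $w',w''\in\mathbb Z_{\ge0}^r$ have total sum $d$. Since $d$ is odd, no weight is zero. Choosing one weight from each pair $\pm w$, with multiplicities, we get the rational Euler class of $E$, up to sign:
$$e(x)=\prod_w(w_1x_1+\dots+w_rx_r).$$

Call $w$ *principal* if it has $d$ entries equal to $\pm1$. The product has $2^{d-1}\binom rd$ principal factors. A weight with $\sum|w_j|=d-2l$ has multiplicity $\binom{r+l-1}{l}$. Hence there are $O(r^{d-1})$ other factors, and $O(r^{d-2})$ of them involve a given variable.

The polynomial $e$ is symmetric. Changing the sign of one variable multiplies it by the determinant of a reflection acting on $\operatorname{Sym}^d\mathbb R^k$. This determinant is $(-1)^B$, because the number of monomials odd in a given coordinate is the coefficient of $y^d$ in
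$$y(1-y^2)^{-1}(1-y)^{1-k}\equiv y(1-y)^{-k-1}\pmod 2 .$$
So $e(x)/(x_1\cdots x_r)^m$ is invariant under all signed permutations.

Let $x^0$ have $r/2$ coordinates equal to $1$ and $r/2$ equal to $i$. Each $w\cdot x^0$ is a nonzero Gaussian integer, so $e(x^0)\ne0$. Since $ix^0$ is a signed permutation of $x^0$, homogeneity shows that $q=(rm-M)/4$ is an integer. Clearly $0\le q<r/2$.

### 2.2. The integral

Let $\mathbb T=\{|x_1|=\dots=|x_r|=1\}$ carry its Haar probability measure, and put
$$F(x)=\frac{e(x)\,(x_1^4+\dots+x_r^4)^q}{(x_1\cdots x_r)^m},\qquad \Delta(x)=\prod_{j\ne l}\Big(1-\frac{x_j^2}{x_l^2}\Big),\qquad I=\int_{\mathbb T}F\Delta .$$
The function $F$ is homogeneous of degree $0$, and $0\le\Delta\le4^{r^2}$ on $\mathbb T$.

**Proposition 2.2.1** (cf. [FK2]). *The class $e(x)(\sum x_j^4)^q$ takes the value $\pm2I/r!$ on $[\widetilde G]$.*

*Proof.* Write $m=2l+\epsilon$ with $\epsilon\in\{0,1\}$. The class equals $(x_1\cdots x_r)^\epsilon$ times a symmetric polynomial of degree $rl$ in the $x_j^2$.

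The Pontryagin classes $p_j(\mathcal S^\perp)$ vanish for $j>l$. Up to sign they are the complete symmetric functions of the $x_j^2$. By the Jacobi–Trudi formula, only the Schur polynomial $(x_1^2\cdots x_r^2)^l$ survives in degree $rl$. By orthogonality of Schur polynomials, its coefficient is $I/r!$.

Finally, $(x_1\cdots x_r)^m[\widetilde G]=\pm2$, since $m$ independent linear forms vanish on exactly one $k$-plane, taken with its two orientations. ∎

Thus, if $I\ne0$, every section of $E$ has a zero. If $q=0$, the section given by a generic form is transverse, and each real plane gives two zeros, so $\mathcal N^e=|I|/r!$. Both theorems now follow from the next statement.

**Theorem 2.2.2.** *If $d=3$ or $d\ge d_0$, then $\log|I|\sim\gamma_dM$ as $r\to\infty$ through even values. In particular, $I\ne0$ for large even $r$.*

## 3. On the Run

### 3.1. Walks in two directions

Let $\mu$ be a probability measure on the unit circle, invariant under $z\mapsto-z$. Let $S_N^\mu$ be the sum of $N$ independent steps with law $\mu$. Denote by $\square$ the uniform measure on $\{\pm1,\pm i\}$, and call its rotations *squares*. Then $\gamma_d=\mathbb E\log|S_d^\square|$.

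The function $U(z)=\mathbb E\log|z+S^\square_{d-1}|$ is smooth near the unit circle, because $S^\square_{d-1}$ lies in the lattice $\Lambda=(1+i)\mathbb Z[i]$. Call the degree $d$ *good* if:

- **(a)** $\mathbb E\log|S_d^\mu|<\gamma_d$ unless $\mu$ is a square;
- **(b)** on the unit circle, $U$ attains its maximum only at $\pm1,\pm i$, and these maxima are nondegenerate.

**Lemma 3.1.1.** *Let $\mu$ have mass $p$ on $\{\pm1\}$ and mass $1-p$ on $\{\pm e^{i\theta}\}$, where $0<\theta<\pi$. For every odd $d\ge3$, the function $\gamma(p,\theta)=\mathbb E\log|S_d^\mu|$ has a unique maximum, at $(\frac12,\frac\pi2)$. Its second derivatives in $p$ and in $\theta$ are negative there.*

*Proof.* We have $S_d^\mu=u+ve^{i\theta}$, where $u+v$ is odd and the law of $(u,v)$ is invariant under $v\mapsto-v$. Therefore
$$\gamma(p,\theta)=\tfrac14\,\mathbb E\log\big((u^2+v^2)^2-4u^2v^2\cos^2\theta\big),$$
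which settles the dependence on $\theta$.

Now take $\theta=\pi/2$ and use $\log|z|^2=\int_0^\infty(e^{-\tau}-e^{-\tau|z|^2})\,d\tau/\tau$. The quantity $\mathbb Ee^{-\tau(u^2+v^2)}$ is the mean over $(\mathbb R/2\pi\mathbb Z)^2$ of
$$\vartheta(\xi_1)\vartheta(\xi_2)\,\big(\varphi+(2p-1)\psi\big)^d .$$
Here $\varphi,\psi=\frac12(\cos\xi_1\pm\cos\xi_2)$ and $\vartheta(\xi)=\sum_je^{-\tau j^2+ij\xi}$. By Jacobi's triple product, $\vartheta$ is a positive, strictly increasing function of $\cos\xi$.

Since $d$ is odd, we may replace $\vartheta(\xi_1)\vartheta(\xi_2)$ by
$$\tfrac12\big(\vartheta(\xi_1)\vartheta(\xi_2)-\vartheta(\pi-\xi_1)\vartheta(\pi-\xi_2)\big),$$
which has the sign of $\varphi$. Expand in powers of $2p-1$. The odd powers disappear by the symmetry $\xi_1\leftrightarrow\xi_2$, and the even powers have positive coefficients. Hence $\gamma(p,\frac\pi2)=\gamma_d-\sum_{j=1}^{(d-1)/2}c_j(2p-1)^{2j}$ with all $c_j>0$. ∎

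### 3.2. Three steps

The argument here is a three-point energy bound in the spirit of [CW], small enough to be checked by hand.

**Proposition 3.2.1.** *The degree $3$ is good.*

*Proof.* Let $X,Y,Z$ be the squares of the three steps. Then $\mathbb E\log|S_3^\mu|=\frac14\mathbb E\log|H|$, where
$$H(X,Y,Z)=X^2+Y^2+Z^2-2(XY+YZ+ZX).$$
Let $a_1,a_2,a_3\in[0,4]$ be the squared sides of the triangle $XYZ$, and let $\sigma_1,\sigma_2,\sigma_3$ be their elementary symmetric functions. As the circumradius is $1$, we have $\sigma_3=4\sigma_2-\sigma_1^2$.

Normalize $XYZ=1$ and put $g=X+Y+Z$. Then $H=g^2-4\bar g$ and $\sigma_1=9-|g|^2$. The discriminant formula gives $\sigma_3=27-18|g|^2-|g|^4+8\operatorname{Re}g^3$. It follows that
$$|H|^2=9+2\sigma_1-\sigma_3 .$$

Put $\lambda=\log\frac{25}9>1$, $\ y=\sigma_1(8-\sigma_1)$ and $v=\sum a_j(4-a_j)=\frac12(y+\sigma_3)\ge0$. We claim that
$$\log\frac{|H|^2}{9}\ \le\ \frac{\lambda\sigma_1}8+\frac y{80}-\frac{3\sigma_3}{160}\ =\ \frac{\lambda\sigma_1}8+\frac{2\sigma_1-\sigma_2}{16}-\frac v{160}.\tag{1}$$
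Since $\sigma_1\le9$, the left-hand side is at most $f(\sigma_1)-\sigma_3/27$, where $f(\sigma)=\log(1+2\sigma/9)$.

If $\sigma_1\le8$, consider $(f(\sigma_1)-\lambda\sigma_1/8)/y$. This is minus the divided difference of $f$ at $0,\sigma_1,8$, so it decreases in $\sigma_1$ because $f'''>0$. Its value at $0$ is $\frac18(\frac29-\frac\lambda8)<\frac1{80}$, and (1) follows.

If $\sigma_1>8$, then $f(\sigma_1)\le\lambda\sigma_1/8$ by concavity. Also $y\ge-\sigma_3$, so $\frac y{80}-\frac{3\sigma_3}{160}\ge-\frac{\sigma_3}{32}$. Again (1) follows.

Let $\rho=|\mathbb EX|$. Then $\mathbb E\sigma_1=6-6\rho^2$ and
$$\mathbb E\sigma_2=3\,\mathbb E\big(2-2\operatorname{Re}(X\,\mathbb E\bar X)\big)^2\ge12-24\rho^2 .$$
Taking expectations in (1), we get
$$\mathbb E\log\frac{|H|^2}9\le\frac{3\lambda}4-\frac34(\lambda-1)\rho^2-\frac{\mathbb Ev}{160}.$$
Squares give exactly $3\lambda/4$. Conversely, $\rho=\mathbb Ev=0$ means that $X$ takes two opposite values with equal probabilities, so $\mu$ is a square. This proves (a).

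For (b), a direct computation gives
$$32\,U(e^{i\theta})=\log(257-32\cos4\theta)+2\log(17+8\cos4\theta).$$
Its derivative with respect to $\cos4\theta$ is at least $\frac{16}{25}-\frac{32}{225}>0$. ∎

### 3.3. Many steps

For a closed cocompact subgroup $\Gamma\subset\mathbb C$, let $\Gamma^*=\{\xi:\langle\xi,\Gamma\rangle\subset2\pi\mathbb Z\}$. Let $\delta_\Gamma$ be the Haar measure of $\Gamma$ with mean density $1$ in the plane. Let $G_\Gamma$ be the $\Gamma$-periodic solution of $\nabla^2G=2\pi(\delta_\Gamma-1)$ with mean zero.

**Lemma 3.3.1.** *The function $G_\Lambda$ attains its maximum exactly on $1+\Lambda$, and $G_\Lambda(1)>\frac12$. If all nonzero vectors of $\Gamma^*$ have length at least $2\pi$, then $G_\Gamma<0.42$.*

*Proof.* For a rectangular lattice, $G=-2\pi\int_0^\infty(K_\tau(x)K'_\tau(y)-1)\,d\tau$, where $K_\tau,K'_\tau$ are periodic heat kernels of mean $1$. Each kernel is positive and is smallest exactly at its half-periods. So $G$ is largest exactly at the centres of the cells.

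A general lattice consists of rows, which we take horizontal, with spacing $p$ along each row and distance $h\ge\frac{\sqrt3}2p$ between rows. Let $x_j$ be the offset of row $j$. For $0\le y\le h$, applying the Laplacian verifies that
$$G_\Gamma(x+iy)=\pi\Big(y(h-y)-\frac{h^2}6\Big)+ph\sum_{j\in\mathbb Z}\log\Big|1-e^{-2\pi|y-jh|/p}\,e^{2\pi i(x-x_j)/p}\Big| .$$
Each term of the sum is at most its value for $x_j=0$, $x=p/2$. The rectangular case therefore gives
$$\max G_\Gamma\le\frac{\pi h^2}{12}+2ph\sum_{j\ge1}\log\big(1+e^{-\pi(2j-1)h/p}\big),$$
with equality for rectangular lattices.

For $\Lambda$ we have $h=\sqrt2$, so the maximum exceeds $\pi/6$. Under the second hypothesis $h\le1$, and the bound is below $0.262+0.154$. If $\Gamma$ is a union of parallel lines, only the quadratic term is present. If $\Gamma=\mathbb C$, then $G_\Gamma=0$. ∎

**Proposition 3.3.2.** *All sufficiently large odd degrees are good.*

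*Proof.* Let $b$ be a smooth radial probability density supported in a disc of small radius $\rho<\sqrt2-1$. Put $\ell=b*\log|\cdot|$ and $g_\Gamma=b*G_\Gamma$. Then $\ell(z)\ge\log|z|$, with equality for $|z|\ge\rho$.

At distance at least $\rho$ from $\Lambda$, the difference $g_\Lambda-G_\Lambda$ is a constant of size $O(\rho^2)$. Closer to $\Lambda$, the function $g_\Lambda$ tends uniformly to $-\infty$ as $\rho\to0$. So we can fix $\rho$ such that $g_\Lambda$ is maximal exactly on $1+\Lambda$ and $g_\Lambda(1)>0.42$. These maxima are nondegenerate, since the Hessian is scalar by symmetry and has trace $-2\pi$.

Let $\mu_d$ maximize $\mathbb E\,\ell(S_d^\mu)$. We show that $\mu_d$ is supported on at most four points when $d$ is large. For such measures $|S_d^\mu|\ge1$, so Lemma 3.1.1 then gives (a). It suffices to work along a subsequence on which $\mu_d$ converges weakly to some $\mu$.

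*Step 1: splitting the kernel.* Choose a smooth radial function $0\le\chi\le1$, supported in the unit disc and equal to $1$ near $0$. Write $\ell=\ell_0+\ell_1$, where $\ell_1$ is the Schwartz function with $\hat\ell_1=-2\pi(1-\chi)\hat b/|\xi|^2$, and
$$\ell_0(z)=\text{const}+\frac1{2\pi}\int(1-\cos\langle\xi,z\rangle)\,\frac{\chi\hat b}{|\xi|^2}\,d\xi .$$
Let $\varphi_\nu$ be the characteristic function of a step law $\nu$. On the unit disc, $\varphi_\nu$ and $\hat b$ are positive. The mean of $\varphi_\nu$ over a circle centred at $0$ is the Bessel function $J_0(|\xi|)$, whatever $\nu$ is. Therefore
$$\mathbb E\,\ell(S_d^\nu)=C_d-\mathcal D_d(\nu)+\mathbb E\,\ell_1(S_d^\nu),\qquad \mathcal D_d(\nu)=\frac1{2\pi}\int(\varphi_\nu^d-J_0^d)\,\frac{\chi\hat b}{|\xi|^2}\,d\xi .$$
By Jensen's inequality, every circle contributes a nonnegative amount to $\mathcal D_d(\nu)$.

Since $\varphi_\square=J_0+O(|\xi|^4)$, the circular mean of $\varphi_\square^d-J_0^d$ is $O(d^2|\xi|^8e^{-cd|\xi|^2})$. Thus $\mathcal D_d(\square)=O(d^{-2})$, and maximality gives
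$$\mathbb E\,\ell_1(S_d^{\mu_d})\ \ge\ \mathbb E\,\ell_1(S_d^\square)+\mathcal D_d(\mu_d)-O(d^{-2}).\tag{2}$$

Both expectations tend to $0$, by the Berry–Esseen theorem for a projection of variance at least $\frac12$. Hence $\mathcal D_d(\mu_d)\to0$. Rescale $\xi$ by $\sqrt d$ and apply Fatou's lemma in the radial variable. The equality case of Jensen's inequality then shows that $\mu$ is *isotropic*: $\int\langle\xi,x\rangle^2d\mu(x)=|\xi|^2/2$.

*Step 2: local limits.* Write $\varphi_d=\varphi_{\mu_d}$. Let $\Gamma$ be the closed group generated by the differences of points of $\operatorname{supp}\mu$, so that $\Gamma^*=\{|\varphi_\mu|=1\}$. For $\xi\in\Gamma^*$, the numbers $\langle\xi,x\rangle$ with $x\in\operatorname{supp}\mu$ lie either all in $2\pi\mathbb Z$ or all in $\pi+2\pi\mathbb Z$. In particular, nonzero vectors of $\Gamma^*$ have length at least $\pi$.

For large $d$ we have $\varphi_d\le e^{-c|\xi|^2}$ on the unit disc. Take a nonzero smooth $g\ge0$ supported in this disc with $\hat g\ge0$. Since $\varphi_d^{d-1}$ is nonnegative and positive definite,
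$$\int\varphi_d^{d-1}(\xi)\,g(\xi-\xi_0)\,d\xi\le\int\varphi_d^{d-1}g=O(1/d)\qquad\text{for all }\xi_0 .$$
Let $N=d$ or $N=d-1$. The measures $d\,|\varphi_d|^Nd\xi$ thus have uniformly bounded mass on unit discs, and they tend to zero on compact sets disjoint from $\Gamma^*$.

By Fourier inversion, the measures $\pi d\cdot\operatorname{Law}(S_N^{\mu_d})$ also have uniformly bounded mass on unit discs, and their vague limits are $\Gamma$-invariant. Such a limit has mean density $1$, as one sees by testing against a function whose Fourier transform is supported in the unit disc.

Along a subsequence, the limit is therefore $\delta_\Gamma*\nu$ for a probability measure $\nu$ on $\mathbb C/\Gamma$. Poisson summation gives $\ell_1*\delta_\Gamma=g_\Gamma$. Hence
$$\pi d\ \mathbb E\,\ell_1(z+S_N^{\mu_d})\longrightarrow\int g_\Gamma(z+w)\,d\nu(w)\tag{3}$$
locally uniformly, together with all derivatives. The same applies to the constant sequence $\square$. For it, with $N=d$ and $z=0$, the limit is $g_\Lambda(1)$.

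*Step 3: the limit is a square.* Suppose that it is not. Being isotropic, $\mu$ then has more than four points in its support. A nonzero $\xi\in\Gamma^*$ with $|\xi|<2\pi$ would confine the support to $\langle\xi,x\rangle=0$ or to $\langle\xi,x\rangle=\pm\pi$, that is, to at most four points. So Lemma 3.3.1 gives $g_\Gamma<0.42<g_\Lambda(1)$, contradicting (2) and (3).

After a rotation, then, $\mu=\square$ and $\Gamma=\Lambda$. By (2) and (3), the measure $\nu$ for $N=d$ is concentrated at the class of $1$. The limit for $N=d$ is the convolution of $\square$ with the limit for $N=d-1$. So for $N=d-1$ the measure $\nu$ is concentrated at $0$.

*Step 4: four points.* Let $U_d(z)=\mathbb E\,\ell(z+S_{d-1}^{\mu_d})$. Rescaling $\xi$ by $\sqrt d$ gives
$$\pi d\ \mathbb E\big[\ell_0(z+S_{d-1}^{\mu_d})-\ell_0(S_{d-1}^{\mu_d})\big]\longrightarrow\pi|z|^2/2$$
with all derivatives. Together with (3), this shows that on the unit circle $\pi d\,U_d$ converges in $C^2$ to $g_\Lambda$, up to additive constants.

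Thus, for large $d$, the function $U_d$ has exactly one local maximum near each of $\pm1,\pm i$, this maximum is nondegenerate, and there is no global maximum elsewhere. By first variation, $\mu_d$ is supported on the global maxima of $U_d$. This proves (a).

For $\mu_d=\square$ we have $U_d=U$ on the circle, and symmetry places the maxima exactly at $\pm1,\pm i$. This proves (b). ∎

We take $d_0\ge9$ such that all odd $d\ge d_0$ are good.

## 4. Eclipse

In this section and the next, $d$ is a fixed good degree and $r$ is large and even. The letters $c,C$ denote positive constants independent of $r$. Put $\Phi=|F(x^0)|$. The count of weights in 2.1 gives $\log\Phi\sim\gamma_dM$.

### 4.1. Localization

The integrand $F\Delta$ is invariant under sign changes and under simultaneous rotation of the coordinates. On the quotient of $\mathbb T$ by these operations we use the following charts.

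Let $A\subset\{1,\dots,r\}$ have complement $A'$. Put $a=|A|$, $a'=|A'|$ and $t=a-r/2$. Let $x^A$ have coordinates $1$ on $A$ and $i$ on $A'$. The chart of $A$ is
$$x_j=x_j^Ae^{is_j},\qquad s\in D=\Big\{\sum s_j=0,\ \|s\|_\infty<\eta\Big\}.$$
For small $\eta$ the charts are injective. The sets $A$ and $A'$ give the same chart, and different partitions give disjoint charts. In every chart, Haar measure is the same multiple $e^{O(r)}$ of Lebesgue measure. Let $\Omega$ be the union of the charts with $|t|\le\varepsilon r$.

**Lemma 4.1.1.** *For any fixed small $\eta,\varepsilon>0$,*
$$\int_{\mathbb T\setminus\Omega}|F|\Delta\le e^{-cr^{d-1}}\int_\Omega|F|\Delta+\Phi e^{-cr^d}.$$

*Proof.* Fix $\delta$ much smaller than $\eta$ and $\varepsilon$. Say that $x$ is *close* to a square if at least $(\frac12-\delta)r$ coordinates lie within angle $\delta$ of each of its two pairs of opposite vertices. Fix a finite set of squares that is $\delta/2$-dense among all squares.

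Suppose that along some sequence of points of $\mathbb T$ the symmetrized empirical measures of the coordinates converge to $\mu$. Truncating the logarithm from below shows that
$$\limsup M^{-1}\log|F(x)|\le\mathbb E\log|S_d^\mu| .$$
By (a) and compactness, $|F|\le\Phi e^{-cr^d}$ at all points that are close to none of our squares.

Now let $x\notin\Omega$ be close to one of them, say to $\square$. Some coordinate, say $x_1$, is at angle at least $\eta/2$ from $\{\pm1,\pm i\}$. Fix the other coordinates.

As a function of $x_1$, write $|F|\Delta=|R_1R_2|$. Here $R_1$ is the product of the principal factors that contain $x_1$ and whose other variables are all within angle $\delta$ of the vertices. Their number is $N\asymp r^{d-1}$, and uniformly on the circle
$$N^{-1}\log|R_1(x_1)|=U(x_1)+O(\delta)+o(1).$$
The remaining factor $R_2$ is a polynomial of degree $O(\delta r^{d-1})$.

By (b), there are an arc $J$ around $1$ and a constant $c_0>0$, both depending only on $\eta$, such that $U$ on $J$ exceeds by $c_0$ all its values at angle at least $\eta/2$ from the vertices.

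For any $\zeta\in\mathbb C$, the maximum of $|x_1-\zeta|$ on the circle is at most $C_J$ times its geometric mean on $J$. Hence $\max|R_2|$ is at most $C_J^{\deg R_2}$ times the arithmetic mean of $|R_2|$ on $J$.

For small $\delta$, the integral of $|R_1R_2|$ over the distant values of $x_1$ is therefore at most $e^{-cr^{d-1}}$ times its integral over $J$. Integrate over the other coordinates, sum over the indices and the squares, and rearrange. ∎

### 4.2. Inside a chart

Let $s^\circ$ be obtained from $s$ by subtracting its mean on $A$ and on $A'$ separately. Let $u$ be the difference of these two means. Then $\|s\|_2^2=\|s^\circ\|_2^2+aa'u^2/r$ on $D$.

No factor of $F$ vanishes at $x^A$, so we can write $F(x)=F(x^A)e^{L(s)}$ with $L(0)=0$. The function $L$ is holomorphic in a polydisc of fixed radius and is invariant under simultaneous translation of its arguments. It satisfies $L(-\bar z)=\overline{L(z)}$. So for real $s$ its Taylor terms of even degree are real, and those of odd degree are imaginary.

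Each variable occurs in $O(r^{d-1})$ linear factors. Hence the terms of degree at least $j$ add up to $O(r^{d-1}\|s\|_j^j)$.

**Lemma 4.2.1.** *If $\eta$ and $\varepsilon$ are small, then on $\Omega$*
$$|F(x^A)|\le\Phi e^{-cr^{d-2}t^2},\qquad \operatorname{Re}L(s)\le-cr^{d-1}\|s\|_2^2 .$$
*If $t=0$, then $F(x^A)=F(x^0)$ and $L$ has no linear term.*

*Proof.* Apart from the constant $q\log r$, the quantity $\log|F(x^A)|$ is a polynomial in $(a,r)$ that is symmetric under $a\mapsto r-a$. Its top homogeneous part is $\frac{2^{d-1}}{d!}r^d\gamma(\frac ar,\frac\pi2)$. The first inequality now follows from Lemma 3.1.1.

By symmetry, the quadratic part of $L$ has the form
$$-\alpha_a\|s^\circ_A\|_2^2-\alpha_{a'}\|s^\circ_{A'}\|_2^2-\beta_au^2 .$$
Mixed second derivatives of $L$ are $O(r^{d-2})$. So $\alpha_a=(\alpha+O(\varepsilon)+o(1))r^{d-1}$, where $\alpha$ is a positive multiple of $-\frac{d^2}{d\theta^2}U(e^{i\theta})|_{\theta=0}$. By (b), $\alpha>0$.

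Likewise $\beta_a=(\beta+O(\varepsilon)+o(1))r^d$, where $\beta>0$ by the statement on $\theta$ in Lemma 3.1.1. The remaining real terms are $O(r^{d-1}\eta^2\|s\|_2^2)$, which proves the second inequality.

The linear term is a multiple of $u$. When $t=0$, the symmetry $F(ix)=F(x)$ exchanges $A$ with $A'$ and sends $u$ to $-u$, so this term vanishes. ∎

### 4.3. Proof of Theorem 2.2.2 for $d\ge d_0$

Call the *core* the part of the charts with $t=0$ on which $\|s\|_2^2\le r^{3-d}\log^2r$. On the rest of $\Omega$, Lemma 4.2.1 gives $|F|\Delta\le\Phi e^{-cr^2\log^2r}$.

Consider the points of the core with $\|s\|_\infty\le r^{-d}$ whose coordinates differ pairwise by at least $r^{-d-2}$. They show that the integral of $|F|\Delta$ over the core is at least $\Phi e^{-Cr^2\log r}$. It is also at most $\Phi\,4^{r^2}$. By Lemma 4.1.1, everything outside the core is negligible.

On the core,
$$|\operatorname{Im}L|\le Cr^{d-1}\|s\|_2^3\le Cr^{(7-d)/2}\log^3r\longrightarrow0,$$
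because $d\ge9$. So there is no cancellation, and $\log|I|=\log\Phi+O(r^2\log r)$. ∎

## 5. The Narrow Way

For $d=3$ the factor $\Delta$ competes with $F$, and the phase is no longer small. We remove the phase by bending the contour.

### 5.1. Two Gaussian matrices

Up to a constant and a monomial, $e(x)$ now equals
$$\prod_{j<l}(4x_j^2-x_l^2)(4x_l^2-x_j^2)\prod_{j<l<h}H(x_j^2,x_l^2,x_h^2).$$
Let $V(z)$ be the product of the differences $z_j-z_l$ over the pairs $j<l$ lying together in $A$ or in $A'$. In the chart of $A$, with complex coordinates $z$,
$$F\Delta=4^{\binom r2}F(x^A)\,V(z)^2e^{\mathcal L(z)},$$
where
$$\mathcal L=\sum_{\rm triples}T(z_j,z_l,z_h)+\sum_{\rm pairs}P(z_j-z_l)+q\log\Big(\frac1r\sum_je^{4i(z_j-z_*)}\Big).$$
Here $z_*$ is the mean of the $z_j$. Each $T$ is one of two fixed translation-invariant germs, according to whether the triple is split by $A$. Each $P$ is one of two fixed even germs. All these germs vanish at $0$ and satisfy $f(-\bar z)=\overline{f(z)}$.

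The linear part of the sum over triples is a constant times $i\,t\,aa'u$. Its quadratic part is as in the proof of Lemma 4.2.1, with coefficients polynomial in $(a,r)$:
$$\alpha_a=\alpha r^2+\alpha'rt+\alpha''r+O(1+t^2),\qquad\beta_a=\beta r^3+O(r^2+rt^2).\tag{4}$$
The coefficient $\alpha_{a'}$ is obtained by replacing $t$ with $-t$.

Put $Q(s)=\alpha r^2\|s^\circ\|_2^2+\beta r^3u^2$. Let $\mathbb P_a$ be the probability measure $N_a^{-1}V^2e^{-Q}ds$ on the hyperplane $\sum s_j=0$. Under $\mathbb P_a$, the vectors $s^\circ_A$ and $s^\circ_{A'}$ are the spectra of two independent traceless Gaussian Hermitian matrices, and $u$ is an independent Gaussian variable.

We use three standard facts about such matrices [AGZ].

- Mehta's integral: $\int_{\mathbb R^a}\prod_{j<l}(y_j-y_l)^2e^{-|y|^2/2}dy=(2\pi)^{a/2}\prod_{j\le a}j!$.
- Wigner's theorem on the convergence of normalized moments, with the bound $O(\sqrt a)$ for the expected norm when the entries have unit variance.
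- Gaussian concentration, applied to the Schatten $p$-norms, which are $1$-Lipschitz for $p\ge2$.

For $|t|\le\varepsilon r$ they give the following.

**(G1)** We have $\binom raN_a=\binom r{r/2}N_{r/2}\,e^{O(t^2\log r)}$ and $\log N_{r/2}=O(r^2\log r)$.

**(G2)** For $p=2,4,\infty$ and $v\ge Cr^{1/p-1/2}$, we have $\mathbb P_a(\|s\|_p>v)\le e^{-cr^2v^2}$.

**(G3)** For fixed $t$ there is a *typical set*, of probability at least $1-e^{-cr\log^2r}$, on which $\|s\|_\infty\le r^{-1/2}\log r$ and $|u|\le r^{-1}\log r$. On this set, the sums $\sum s_j^2$ and $r\sum s_j^4$, taken over $A$ or over $A'$, tend uniformly to two constants. These constants depend neither on $t$ nor on the choice between $A$ and $A'$.

We also need one consequence of (G2).

**(G4)** Given $C_1$, if $\eta$ is small enough, then $\int_D\exp(C_1r^2\|s\|_4^4)\,d\mathbb P_a\le e^{O(r)}$.

Indeed, where $\|s\|_2\le C$ we have $\|s\|_4^2\le C\eta$. There the tail bound for $p=4$ dominates the exponential as soon as $\|s\|_4\ge Cr^{-1/4}$, and smaller values of $\|s\|_4$ contribute $e^{O(r)}$. Where $\|s\|_2>C$, use $\|s\|_4^4\le\eta^2\|s\|_2^2$ and the tail bound for $p=2$.

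### 5.2. Bending the contour

Let $\omega$ be a real constant, to be fixed in 5.3. Let $0\le\rho(s)\le1$ be the piecewise linear function of $\|s\|_\infty$ that equals $1$ for $\|s\|_\infty\le\eta/2$ and $0$ on $\partial D$. Substitute
$$z_j=s_j+i\omega\rho(s)s_j^2 .$$
The integrand defines a holomorphic top form on $\mathbb C^r/\mathbb C(1,\dots,1)$. By Stokes' theorem, the integral over each chart is unchanged.

The derivative of the substitution is a bounded diagonal matrix plus a matrix of rank one and norm $O(\sqrt r)$. So the Jacobian has modulus at most $e^{O(r)}$. Where $\rho=1$, it equals
$$\prod_j(1+2i\omega s_j)\cdot\frac1r\sum_j(1+2i\omega s_j)^{-1}.$$
Each factor of $V$ is multiplied by $1+i\omega\rho(s)(s_j+s_l)$. Write the new integrand as
$$4^{\binom r2}F(x^A)\,V(s)^2e^{-Q(s)}\,e^{R(s)+i\Theta(s)}$$
with $R$ and $\Theta$ real.

**Lemma 5.2.1.** *For small $\eta$ and large $r$, the integral $I$ is the sum of the integrals over the cubes $\mathcal C=\{\|s\|_\infty\le r^{-1/2}\log r\}$ in the bent charts with $t=0$, up to an error $o(\mathcal I)$. Here $\mathcal I$ is the integral of the modulus over those cubes, and $\log\mathcal I=\log\Phi+O(r^2\log r)$.*

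*Proof.* Taylor's formula and (4) give
$$R\le Cr+Cr(1+|t|)\|s\|_2^2+Cr^2\|s\|_4^4,$$
with $C$ independent of $\eta$. The middle term covers the pairs, the factors of $V$, the linear and $q$-terms, and the lower-order parts of (4). The last term covers everything else that comes from the triples.

Write the first estimate of Lemma 4.2.1 as $|F(x^A)|\le\Phi e^{-c_1rt^2}$. Since $\|s\|_2^2\le\sqrt r\,\|s\|_4^2$, we obtain
$$R\le\tfrac14c_1rt^2+C'r+C'r^2\|s\|_4^4 .\tag{5}$$
The same holds with $\omega=0$. Choose $\eta$ so that (G4) holds with $C_1=2C'$.

Let $\mathcal I_0$ be the total integral of $4^{\binom r2}\Phi V^2e^{-Q}$ over the full hyperplanes of the charts with $t=0$, in the Haar normalization. By (G1), $\log\mathcal I_0=\log\Phi+O(r^2\log r)$.

By (G1), (G4) and (5), the charts with a given $t$, bent or not, contribute at most
$$\mathcal I_0\exp\big(-\tfrac12c_1rt^2+O(r)\big)\tag{6}$$
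in modulus. By Lemma 4.1.1, the complement of $\Omega$ then contributes at most $\mathcal I_0e^{-cr^2}$.

Now fix $t$. By (5), (G3), (G4) and the Cauchy–Schwarz inequality, the complement of the typical set contributes at most $\mathcal I_0e^{-cr\log^2r}$. We claim that on the typical set
$$R=\kappa r+o(r),\qquad\text{with }\kappa\text{ independent of }t .$$
To see this, consider the terms of $R$ in turn.

- The linear term gives $O(r)\,(\sum_As_j^2-\sum_{A'}s_j^2)+o(r)$, which is $o(r)$.
- The terms $\pm\alpha'rt$ of (4) cancel up to $o(r)$, for the same reason. The term $\alpha''r$ gives a fixed multiple of $r$, up to $o(r)$. The error in $\beta_a$ gives $O(\log^2r)$.
- The quartic terms from the triples, and the quadratic terms from the pairs and from $V$, are sums of fixed polynomials. By (G3) they give a fixed multiple of $r$, up to $o(r)$. Here monomials containing a variable to the first power are negligible, because $\sum_As_j=O(\log r)$.
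- The higher terms, the $q$-term and the Jacobian give $O(r^{1/2}\log^5r)$.

Thus $\mathcal I=\mathcal I_0e^{\kappa r+o(r)}$, while each fixed $t\ne0$ contributes at most $\mathcal I_0e^{\kappa r-c_1r+o(r)}$. By (6), the values of $|t|$ beyond a large constant contribute less than $\mathcal I_0e^{\kappa r-r}$ in total. ∎

### 5.3. The phase

Let $t=0$. Let $\mathbb Q$ be the probability measure on $\mathcal C$ proportional to $V^2e^{-Q+R}$. Take the branch of $\Theta$ with $\Theta(0)=0$.

**Lemma 5.3.1.** *For a suitable $\omega$, independent of $r$ and $\eta$, the phase $\Theta$ tends to $0$ in $\mathbb Q$-probability.*

*Proof.* On $\mathcal C$ the function $R$ is even and $\Theta$ is odd. Both are invariant under permutations within $A$ and within $A'$, and under the exchange of $A$ with $A'$.

The Hessian of $R$ has norm $O(r\log^2r)$, while that of $Q$ is at least $cr^2$. Also, $-\log V^2$ is convex on each chamber cut out by the ordering of the coordinates within $A$ and within $A'$.

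The Brascamp–Lieb inequality [BL] says that if a probability density on a convex domain has a negative logarithm with Hessian at least $\lambda>0$, then $\operatorname{Var}f\le\lambda^{-1}\mathbb E|\nabla f|^2$. Applying it on one chamber gives
$$\operatorname{Var}_{\mathbb Q}f\le Cr^{-2}\sup_{\mathcal C}|\nabla f|^2\tag{7}$$
for every smooth $f$ invariant under permutations within $A$ and within $A'$.

Let $p_j$ and $p'_j$ be the power sums of $s$ over $A$ and over $A'$, so that $p_1'=-p_1$. The triples contribute no linear term to $\Theta$. By symmetry, their cubic term is
$$\theta_1(p_3+p_3')+\theta_2\,p_1(p_2-p_2'),$$
where $\theta_2=O(r)$ and $\theta_1=(\theta_0-2\omega\alpha)r^2+O(r)$. The constant $\theta_0$ comes from the cubic terms of the germs $T$. The summand $-2\omega\alpha$ comes from substituting $z=s+i\omega s^2$ in the quadratic terms. Choose $\omega=\theta_0/(2\alpha)$, so that $\theta_1=O(r)$.

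The linear terms of $\arg V(z)^2$ and of the argument of the Jacobian are multiples of $\sum s_j=0$. The arguments of the Jacobian and of the $q$-term are thus $O(r\|s\|_\infty^3)=o(1)$. Therefore
$$\Theta=\theta_2\,p_1(p_2-p_2')+\Theta'+o(1).$$
Here $\Theta'$ collects $\theta_1(p_3+p_3')$, the terms of degree at least $5$ from the triples, and the terms of degree at least $3$ from the pairs and from $V$.

The function $\Theta'$ is odd, and its partial derivatives are $O(\log^4r)$. So it has mean $0$, and by (7) its variance is $O(r^{-1}\log^8r)$.

The functions $p_1$ and $p_2-p_2'$ also have mean $0$. By (7) their variances are $O(r^{-1})$ and $O(r^{-2}\log^2r)$. Hence $\theta_2\,p_1(p_2-p_2')$ is $O(r^{-1/2}\log r)$ in probability. ∎

All charts with $t=0$ carry the same factor $F(x^0)$. Lemmas 5.2.1 and 5.3.1 therefore give
$$I=(1+o(1))\,\frac{F(x^0)}{\Phi}\,\mathcal I .$$
This proves Theorem 2.2.2 for $d=3$, and with it Theorems 1.1 and 1.2. ∎

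## 6. High Hopes

### 6.1. The remaining degrees

Proposition 3.3.2 relies on compactness, which is why $d_0$ is not explicit. Sections 2 and 4 apply to every good degree $d\ge9$. The degrees $5$ and $7$ would also need an analogue of §5. Lemma 3.1.1 holds for all odd $d$, and we expect every odd degree to be good. Is there a single inequality, in the style of (1), that proves this?

### 6.2. The remaining dimensions

For $k\equiv2\pmod4$ the two pairs of opposite vertices of the square cannot receive equal numbers of coordinates. The saddle point then leaves the unit torus, and we have not estimated its contribution. For odd $k$ the rational Euler class vanishes.

For such $k$, Theorem 1.1 gives only $n_{\mathbb R}(d,k)\le n_{\mathbb C}(d,k+3)+1$. So in the degrees we cover, for large $n$, the dimension of the largest guaranteed real subspace is within $4$ of the complex one. Is the difference ever greater than $1$?
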